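\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\nopagebreak}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathfrak F}
\newcommand{\B}{\mathfrak B}
\newcommand{\gK}{\mathfrak K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lis}{\mathcal L\mathrm{is}}
\newcommand{\pl}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\hr}{\hookrightarrow}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal Regularity for Parabolic Cauchy Problems]
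{A Short Proof of Maximal Regularity for Parabolic Cauchy Problems on
Uniformly Regular Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Amann's isomorphism theorem for parabolic systems of
arbitrary order in anisotropic Sobolev--Slobodeckii and little H\"older spaces
on manifolds of bounded geometry. We solve the problem in spaces which require
no time regularity of the right-hand side, and then read the time regularity of
the solution from the equation. This removes the need for anisotropic Besov
multipliers, parameter-dependent norms and higher order traces. It also gives the
theorem under a weaker hypothesis on the coefficients.
\end{abstract}

\maketitle

\section{Introduction}

To solve a nonlinear parabolic equation by linearization, one needs Banach spaces
between which the linear Cauchy problem is an isomorphism. H.~Amann
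\cite[Theorem~1.23]{Ama17} showed that the anisotropic Sobolev--Slobodeckii and
little H\"older spaces have this property, for normally elliptic systems of any
order on any uniformly regular Riemannian manifold without boundary. His proof
rests on an extensive theory of parameter-dependent anisotropic spaces and of
Fourier multipliers acting on them.

The proof given here separates space from time. We first solve the equation for
right-hand sides which are merely $q$-integrable, or continuous, in time, with
values in an isotropic space of order~$s$. In this class time intervals can be
cut and joined freely, and the only trace is $u(0)$, however large $s$ is. One
freezing of the coefficients therefore handles all cases. A short induction,
which does not use ellipticity, then shows that the solution inherits the time
regularity of the right-hand side.

We first recall the setting of \cite{Ama17}. We let $\N=\{0,1,\dots\}$. For
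Banach spaces $X$ and $Y$, the bounded operators from $X$ to $Y$ are denoted by
$\cL(X,Y)$ and the isomorphisms by $\Lis(X,Y)$.

\heading{Uniformly Regular Riemannian Manifolds}
Let $(M,g)$ be an $m$-dimensional Riemannian manifold without boundary, and put
$Q:=(-1,1)^m$. We assume that $M$ is \emph{uniformly regular}. This means that it
has a countable atlas $\gK$ of charts $\ka$, each mapping its domain $U_\ka$
onto~$Q$, such that
\begin{itemize}
\item each point lies in a bounded number of the $U_\ka$, and the sets
$\ka^{-1}(\rho Q)$ cover $M$ for some $\rho<1$;
\item $\ka_*g$ is equivalent to the Euclidean metric, uniformly in $\ka$;
\item the derivatives of each order of $\ka_*g$ and of $\tilde\ka\circ\ka^{-1}$
are bounded, uniformly in $\ka,\tilde\ka\in\gK$.
\end{itemize}
These are the manifolds of bounded geometry \cite{Ama15,DSS16}.

\heading{Tensor Bundles and Function Spaces}
Let $F$ be a finite-dimensional real or complex inner product space, and let
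$V=V^\sigma_\tau:=T^\sigma_\tau M\otimes F$ be the bundle of $F$-valued
$(\sigma,\tau)$-tensors, with its natural metric and the Levi-Civita
connection~$\nabla$. We fix $q\in[1,\infty]$ and mostly omit it from the
notation. If $X_1\hr X_0$, then $(X_0,X_1)^0_{\theta,q}$ is the closure of $X_1$
in the real interpolation space $(X_0,X_1)_{\theta,q}$. For $q<\infty$ this is
the whole space.

For $k\in\N$ put $\|u\|_k:=\sum_{j\le k}\|\nabla^ju\|_{L_q}$. If $q<\infty$, let
$\F^k(V):=W_q^k(V)$ be the completion of $C_c^\infty(V)$ in this norm. If
$q=\infty$, let $\F^k(V):=BC^k(V)$ be the space of $C^k$ sections of finite norm.
Set
\[
\F^s(V):=\bigl(\F^k(V),\F^{k+1}(V)\bigr)^0_{s-k,q},\qquad k<s<k+1,
\]
with norm $\|\cdot\|_s$. This is the Slobodeckii space $W_q^s(V)$ if $q<\infty$
and the little H\"older space $bc^s(V)$ if $q=\infty$. The spaces
$\F^s(\Omega,X)$ of functions from an interval or a Euclidean space $\Omega$ into
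a Banach space $X$ are obtained in the same way from the usual spaces
$W_q^k(\Omega,X)$ and $BC^k(\Omega,X)$. Initial values lie in the Besov spaces
\[
\B^s(V):=\bigl(\F^0(V),\F^n(V)\bigr)^0_{s/n,q},\qquad 0<s<n\in\N .
\]
We shall see that $\B^s(V)$ does not depend on $n$ and equals $\F^s(V)$ if
$s\notin\N$.

Fix an even integer $r\ge2$ and an interval $J=[0,T]$ with $0<T<\infty$. The
anisotropic spaces are
\[
\F^{s/\vec r}=\F^{s/\vec r}(V\times J)
:=\F^0\bigl(J,\F^s(V)\bigr)\cap\F^{s/r}\bigl(J,\F^0(V)\bigr).
\]
They are written $W_q^{s/\vec r}$ if $q<\infty$ and $bc^{s/\vec r}$ if
$q=\infty$. The pair $(s,q)$ is \emph{admissible} if either $s\in r\N$ and
$1<q<\infty$, or $s\in(0,\infty)\setminus\N$ and $1\le q\le\infty$.

\heading{Parabolic Equations}
We study
\[
(\pl_t+\cA)u=f\ \text{ on }M\times J,\qquad \gamma u:=u(0)=u_0,\qquad
\text{where }\ \cA=\sum_{j=0}^ra_j\cdot\nabla^j .
\]
Here $a_j$ is a time-dependent section of
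$\operatorname{Hom}(V^\sigma_{\tau+j},V)
=T^{\sigma+\tau+j}_{\tau+\sigma}M\otimes\cL(F)$, which is again a bundle of the
above type. For $\bar s\in(0,\infty)\setminus\N$, the operator $\cA$ is
\emph{$\bar s$-regular} if all $a_j$ belong to $bc^{\bar s/\vec r}$. In this case
$N$ denotes a bound for their norms. The operator is \emph{uniformly normally
elliptic} if there is $\ve>0$ such that every complex eigenvalue of the
endomorphism $(-1)^{r/2}a_r(p,t)\cdot\xi^{\otimes r}$ of $V_p$ has real part at
least $\ve$, for all $(p,t)\in M\times J$ and all unit covectors $\xi$ at~$p$.

Our hypotheses are the following.
\begin{equation}\label{hyp}
\begin{aligned}
\bullet\quad&(s,q)\text{ is admissible}.\\
\bullet\quad&\cA\text{ is $\bar s$-regular, where $\bar s\ge s$, and
$\bar s>s$ if $q<\infty$}.
\end{aligned}
\end{equation}

\begin{thm}\label{main}
Assume \eqref{hyp} and let $\cA$ be uniformly normally elliptic. Then
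\[
(\pl_t+\cA,\gamma)\in\Lis\bigl(\F^{(s+r)/\vec r}(V\times J),\
\F^{s/\vec r}(V\times J)\times\B^{s+r(1-1/q)}(V)\bigr).
\]
The inverse has a bound which depends on $\cA$ only through $\ve$ and $N$.
\end{thm}

\begin{thm}\label{gen}
If, in addition, $\cA$ is independent of $t$, then $-\cA$ with domain
$\F^{s+r}(V)$ generates a strongly continuous analytic semigroup on $\F^s(V)$.
\end{thm}

\begin{rem}
The cases $q<\infty$ and $q=\infty$ of Theorem~\ref{main} give parts (i) and (ii)
of \cite[Theorem~1.23]{Ama17}, and Theorem~\ref{gen} is
\cite[Theorem~1.30]{Ama17}. For $kr+1<s<(k+1)r$, Amann's isomorphism theorem
requires $\bar s>(k+1)r$, a condition which he notes is not optimal. It is not
needed here.
\end{rem}

\begin{rem}
In \cite{Ama17} the space of initial values for $q<\infty$ is written
$W_q^{s+r(1-1/q)}(V)$. If the exponent is an integer $k$, as for $s=0$ and
$r=q=4$, this symbol has to be read as the Besov space $\B^k(V)$. That is the
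space produced by the interpolation in the proof of \cite[Theorem~8.1]{Ama17}.
No other reading is possible, since Theorem~\ref{main} identifies $\B^k(V)$ as
the range of~$\gamma$. It equals the Sobolev space $W_q^k(V)$ if $q=2$, by
Plancherel's theorem and Lemmas \ref{LP} and~\ref{loc}. For $q\ne2$ the two
spaces differ already on $\R^m$.
\end{rem}

\begin{rem}
The Euclidean theory in Sobolev and H\"older spaces is due to V.A.~Solonnikov;
see \cite{LSU68}. On manifolds of bounded geometry, Y.~Shao and G.~Simonett
\cite{ShS14} proved generation and continuous maximal regularity in little
H\"older spaces. E.~Bahuaud, C.~Guenther, J.~Isenberg and R.~Mazzeo \cite{BGIM}
gave a microlocal proof of generation in these spaces for strongly elliptic
operators. Higher order Sobolev--Slobodeckii spaces on compact hypersurfaces are
treated by J.~Pr\"uss and G.~Simonett \cite[Section~6.4]{PrS16}. I.~Gallagher and
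A.~Moussa \cite{GaM} give a direct Fourier-analytic treatment of second order
systems on the torus. The only proof of the full isomorphism theorem known to us
is the one in~\cite{Ama17}.
\end{rem}

\begin{rem}
The individual devices used below have a history. Maximal regularity for data
which are regular in space only goes back to G.~Da~Prato and P.~Grisvard
\cite{DaG75,DaG79}. In the model case we obtain it from the decay of the
semigroup on dyadic blocks, as J.-Y.~Chemin \cite{Che99} did for the heat
equation. The operators $\cR$ and $\cR^c$, and the way they are commuted
with~$\cA$, are adapted from \cite{Ama13} and \cite[Section~10]{Ama17}. For
second order equations in H\"older spaces on $\R^m$, spatial regularity is
treated before space-time regularity by A.~Lunardi \cite[Section~5.1]{Lun95}.
Mixed derivative embeddings are classical, and so is differentiating the equation
in~$t$; see \cite{Ama19} for the former and \cite[Section~13]{Ama17},
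\cite{Kaj} for the latter. That maximal regularity implies generation is due to
G.~Dore \cite{Dor93}.

Our contribution is the reduction of the whole theorem to these devices. It
dispenses with the anisotropic lifting and Besov multiplier theorems, the
parameter-dependent norms, the higher order traces, the extension by zero with
its exceptional exponents, the interpolation of anisotropic spaces, and the
second localization, all of which are used in \cite{Ama17}. We use no result of
that paper.
\end{rem}

Section~\ref{sec-flat} lists the textbook facts on which we rely. Everything else
needed about function spaces is proved in Sections
\ref{sec-flat}--\ref{sec-mixed}. The equation is solved in Sections
\ref{sec-model} and~\ref{sec-space}, and time regularity is obtained in
Section~\ref{sec-time}. The last section combines these results. By
complexification and uniqueness, we may assume from now on that $F$ is complex.

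\section{Function Spaces in the Flat Setting}\label{sec-flat}

Let $\ell_q^0:=\ell_q(\N)$ if $q<\infty$, and let $\ell_\infty^0$ be the space of
null sequences. Besides the interpolation of bounded operators, we use four
standard facts. In the first two, $X_1\hr X_0$ are Banach spaces.

\smallskip
(A) \emph{The discrete $K$- and $J$-methods} \cite[Sections~3.1--3.3]{BeL76}.
Let $b>1$ and $K(t,u):=\inf_{u=v+w}(\|v\|_{X_0}+t\|w\|_{X_1})$. The norm of
$(X_0,X_1)_{\theta,q}$ is equivalent to the $\ell_q$-norm of
$(b^{j\theta}K(b^{-j},u))_{j\in\N}$. If the numbers
$d_j:=b^{j\theta}(\|u_j\|_{X_0}+b^{-j}\|u_j\|_{X_1})$ form a sequence in
$\ell_q^0$, then $\sum_ju_j$ converges in $(X_0,X_1)^0_{\theta,q}$ and has norm
at most $c\|(d_j)\|_{\ell_q}$.

\smallskip
(B) \emph{The trace method} \cite[Section~1.2.2]{Lun95}. If $1<q<\infty$,
evaluation at either endpoint of $J$ is a bounded map of
$L_q(J,X_1)\cap W_q^1(J,X_0)$ onto $(X_0,X_1)_{1-1/q,q}$.

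\smallskip
(C) \emph{The Marcinkiewicz theorem} \cite[Section~IV.6]{Ste70}. Let
$1<q<\infty$. A smooth function $b$ on $\R^d$ with
$|\zeta^\beta\pl^\beta b(\zeta)|\le1$ for $\beta\in\{0,1\}^d$ is a Fourier
multiplier on $L_q(\R^d)$ of norm at most $c(d,q)$.

We apply this as follows. Let the matrix function $b(\eta,\xi,\omega)$ be smooth
on $(\R\times\R^m\times\R)\setminus\{0\}$ and invariant under
$(\eta,\xi,\omega)\mapsto(\lambda\eta,\lambda\xi,\lambda^r\omega)$ for
$\lambda>0$. With $\zeta=(\xi,\omega)$, each $\zeta^\beta\pl_\zeta^\beta b$ is
invariant too, and so is bounded by its maximum on the unit sphere. Hence
$b(1,\cdot,\cdot)$ is a multiplier on $L_q(\R^{m+1})$.

\smallskip
(D) \emph{Difference norms and reflection} \cite[Chapter~VII]{Ama19}. Let
$\Omega$ be $\R^d$ or a compact interval (then $d=1$), let $k\in\N$ and
$0<\theta<1$. Then $\F^{k+\theta}(\Omega,X)$ consists of those
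$u\in\F^k(\Omega,X)$ for which the quotients
$|\pl^\alpha u(x)-\pl^\alpha u(y)|/|x-y|^\theta$, $|\alpha|=k$, lie in
$L_q(|x-y|^{-d}dx\,dy)$ and, if $q=\infty$, tend to zero uniformly as
$|x-y|\to0$. The corresponding norms are equivalent. In particular,
$u\in\F^{s+1}(J,X)$ iff $u\in\F^1(J,X)$ and $\pl_tu\in\F^s(J,X)$. For each $n$,
higher order reflection followed by a cut-off extends $\F^s(J,X)$ boundedly to
$\F^s(\R,X)$, by one formula for all $s\le n$ and all~$X$.

\smallskip
Our model manifold is $\M:=\R^m\times I$, the disjoint union of countably many
copies of $\R^m$, which we call \emph{sheets}. The spaces $\F^s=\F^s(\M,X)$ are
defined as before. Their norms are equivalent to the $\ell_q(I)$-norms of the
norms on the sheets, because the infimum defining $K$ can be taken sheet by
sheet. Convolutions act on each sheet separately. \emph{All constants in
estimates on $\M$ are independent of~$I$.}

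Fix $\varphi\in C_c^\infty(\R^m)$ which equals $1$ for $|\xi|\le1$ and $0$ for
$|\xi|\ge2$. For $j\in\N$ put $S_j:=\varphi(2^{-j}D)$ and
$\Delta_j:=S_j-S_{j-1}$, where $S_{-1}=\Delta_{-1}=0$. The operator $\Delta_j$
has norm at most $c2^{js}$ from $\F^0$ to $\F^s$, and at most $c2^{-js}$ from
$\F^s$ to $\F^0$. For $s\in\N$ these are Bernstein's inequalities, which follow
from Young's inequality. The other cases follow by interpolation. Since
$\Delta_j=(\Delta_{j-1}+\Delta_j+\Delta_{j+1})\Delta_j$, we get
\begin{equation}\label{bern}
\|\Delta_ju\|_s\sim2^{js}\|\Delta_ju\|_0\le c\|u\|_s,\qquad s\ge0 .
\end{equation}
For $s\ge1$ we sum the bounds
$\|\Delta_ju\|_{s-1}\le c\min\{2^{-j}\|u\|_s,\,2^{js}\|u\|_0\}$ and find
\begin{equation}\label{ehr}
\|u\|_{s-1}\le\eta\|u\|_s+c(\eta)\|u\|_0,\qquad\eta>0 .
\end{equation}

\begin{lem}\label{LP}
Let $0\le s_0<s<s_1$ and $\theta=(s-s_0)/(s_1-s_0)$. A function $u\in\F^0$ lies
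in $(\F^{s_0},\F^{s_1})^0_{\theta,q}$ iff
$(2^{js}\|\Delta_ju\|_0)_j\in\ell_q^0$, and the norms are equivalent. In
particular, this space depends only on $s$, and it equals $\F^s$ if $s\notin\N$.
\end{lem}

\begin{proof}
Take $b=2^{s_1-s_0}$ in (A). By \eqref{bern},
$2^{js}\|\Delta_ju\|_0\le cb^{j\theta}K(b^{-j},u)$. This bounds the
$\ell_q$-norm. The sequence lies in $\ell_q^0$ for $u\in\F^{s_1}$, hence for $u$
in the closure of this space. For the converse apply (A) to $u_j=\Delta_ju$.
\end{proof}

Let $s\notin\N$ and $u\in\F^0(J,\F^0)$. Then, with equivalence of norms uniformly
in the interval~$J$,
\begin{equation}\label{LPt}
u\in\F^0(J,\F^s)\quad\Longleftrightarrow\quad
\bigl(2^{js}\|\Delta_ju\|_{L_q(\M\times J)}\bigr)_j\in\ell_q^0 .
\end{equation}
Indeed, the left side implies the right by Fubini's theorem if $q<\infty$, and by
the compactness of $u(J)$ if $q=\infty$. The right side and (A) imply that
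$S_nu\to u$ in $\F^0(J,\F^s)$. This convergence also holds for all
$u\in\F^0(J,\F^s)$ if $s\in\N$ and $q<\infty$, since $(S_n)$ is an approximate
identity. In particular, $\F^{s+r}$ is dense in $\F^s$ if $(s,q)$ is admissible.

\begin{lem}\label{prod}
Let $0\le s\le\bar s$ and $\bar s\notin\N$, with $s<\bar s$ if $q<\infty$. On
$\M$ and on $J$, every bounded bilinear map of Banach spaces induces a bounded
pointwise product $bc^{\bar s}\times\F^s\to\F^s$.
\end{lem}

\begin{proof}
Leibniz' rule settles the case $s\in\N$ and reduces the others to
$0<s\le\bar s<1$. There the estimate follows from (D) and
\[
|a(x)u(x)-a(y)u(y)|\le c\|a\|_{bc^{\bar s}}
\bigl(|u(x)-u(y)|+\min\{1,|x-y|^{\bar s}\}\,|u(y)|\bigr).
\]
If $q=\infty$, we approximate both factors by $BC^1$ functions to see that the
product lies in $bc^s$.
\end{proof}

\section{Localization of Function Spaces}\label{sec-loc}

Fix $\rho'\in(\rho,1)$ and a real $\psi\in C_c^\infty(\rho'Q)$ which equals $1$
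on $\rho Q$. The supports of the functions $\psi\circ\ka$ keep a fixed distance
from $M\setminus U_\ka$, so they form a locally finite family. Put
$\pi_\ka:=(\psi\circ\ka)\big/\bigl(\sum_{\tilde\ka}(\psi\circ\tilde\ka)^2\bigr)^{1/2}$.
The derivatives of $\pi_\ka\circ\ka^{-1}$ are bounded uniformly in~$\ka$. Also
fix a real $\phi\in C_c^\infty(Q)$ with $\sum_{z\in\Z^m}\phi^2(\cdot-z)=1$, and
$\chi\in C_c^\infty(2Q)$ with $\chi=1$ on~$Q$.

Let $0<\delta\le(1-\rho')/3$. We cut each chart into cubes of size $\delta$ and
magnify them. For $i=(\ka,z)\in\gK\times\Z^m$ set
\[
\ka_i:=\delta^{-1}\ka-z,\qquad \pi_i:=\pi_\ka\,(\phi\circ\ka_i),\qquad
I:=\{\,i\ ;\ \pi_i\ne0\,\}.
\]
Then $\sum_i\pi_i^2=1$, the supports of the $\pi_i$ have bounded overlap, and the
image of $\ka_i$ contains $2Q$ for $i\in I$. For a section $u$, let $\ka_*u$ be
the array of its components in the chart~$\ka$. Put
$\ka_{i*}u(x):=\ka_*u(\delta(z+x))$, and let $\ka_i^*$ be the inverse operation.
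With $\M=\R^m\times I$ we define, for each of our bundles,
\[
\cR^cu:=\bigl(\ka_{i*}(\pi_iu)\bigr)_{i\in I},\qquad
\cR w:=\sum_{i\in I}\pi_i\,\ka_i^*w_i ,
\]
each term being extended by zero. To a coefficient $a$ we assign two functions on
$\M$, given on the sheet $i$ by
\[
a^0:=(\ka_{i*}a)(0),\qquad \tilde a:=a^0+\chi\,(\ka_{i*}a-a^0).
\]
Since $\tilde a=\ka_{i*}a$ on $Q$, we have
\begin{equation}\label{ident}
\cR\cR^c=1,\qquad a\cdot\cR w=\cR(\tilde a\cdot w),\qquad
\cR^c(a\cdot u)=\tilde a\cdot\cR^cu .
\end{equation}
We write $\pl^r$ for the tensor of all spatial derivatives of order $r$ on~$\M$.

\begin{lem}\label{loc}
Let $s\ge0$ and $\bar s\in(0,\infty)\setminus\N$.
\begin{itemize}
\item[(i)] $\cR\colon\F^s(\M)\to\F^s(V)$ and $\cR^c\colon\F^s(V)\to\F^s(\M)$ are
bounded.
\item[(ii)] $C:=\nabla^r\cR-\delta^{-r}\cR\pl^r$ and
$C':=\cR^c\nabla^r-\delta^{-r}\pl^r\cR^c$ are bounded from $\F^{s+r-1}$
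to~$\F^s$.
\item[(iii)] $\|\tilde a-a^0\|_{bc^{\bar s}}
\le c\,\delta^{\min\{\bar s,1\}}\|a\|_{bc^{\bar s}}$.
\end{itemize}
The bounds in {\rm(i)} and {\rm(ii)} may depend on $\delta$. The constant in
{\rm(iii)} does not.
\end{lem}

\begin{proof}
(1) In the charts $\ka$, the fibre norms and the volume are uniformly equivalent
to the Euclidean ones. The Christoffel symbols and their derivatives are
uniformly bounded. Hence $\ka_{i*}\nabla^k-\delta^{-k}\pl^k\ka_{i*}$ has order
less than~$k$, and the derivatives of its coefficients are bounded uniformly
in~$i$. It follows inductively that $\sum_{j\le k}|\nabla^ju|$ and
$\sum_{j\le k}\delta^{-j}|\pl^j\ka_{i*}u|$ are uniformly equivalent at
corresponding points. Leibniz' rule and the bounded overlap now give (i) and (ii)
for $s\in\N$, since the derivatives of order $r$ cancel in $C$ and $C'$.
Interpolation gives the remaining~$s$.

(2) For $l\ge1$, the derivatives of order $l$ of $\ka_{i*}a$ are bounded by
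$c\delta^l\|a\|_{BC^l}$. In particular,
$|\ka_{i*}a-a^0|\le c\delta\|a\|_{BC^1}$ on~$2Q$. So the linear map
$a\mapsto\tilde a-a^0$ has norm at most $c$ on $BC^0$, and at most $c(k)\delta$
on $BC^k$ for $k\ge1$. Interpolation yields (iii).
\end{proof}

By (i) and $\cR\cR^c=1$, the following statements pass from $\M$ to $M$:
inequality \eqref{ehr}, the density of $\F^{s+r}$ in $\F^s$, and the last
sentence of Lemma~\ref{LP}. Thus
\begin{equation}\label{reit}
\bigl(\F^{s_0}(V),\F^{s_1}(V)\bigr)^0_{\theta,q}
=\B^{(1-\theta)s_0+\theta s_1}(V),\qquad
\B^s(V)=\F^s(V)\ \text{ for }s\notin\N .
\end{equation}
Lemma~\ref{prod} holds on $M$ as well, because
$a\cdot u=\cR(\tilde a\cdot\cR^cu)$. Moreover,
$\nabla^j\in\cL(\F^{s+j},\F^s)$ by interpolation. Hence \eqref{hyp} implies
$a_j\cdot\nabla^j\in C\bigl(J,\cL(\F^{s+j},\F^s)\bigr)$.

\section{Traces and Mixed Derivatives}\label{sec-mixed}

From now on $(s,q)$ is admissible. On $M$ and on $\M$ we put
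\[
\E_0^s=\E_0^s(J):=\F^0(J,\F^s),\qquad
\E_1^s=\E_1^s(J):=\F^0(J,\F^{s+r})\cap\F^1(J,\F^s),
\]
with $\|u\|_{\E_1^s}:=\|u\|_{\E_0^{s+r}}+\|\pl_tu\|_{\E_0^s}$. The subspace of
functions vanishing at the left endpoint of the interval is denoted by
${}_0\E_1^s$. By Lemma~\ref{loc}(i), with any fixed $\delta$, it suffices to
prove the next two lemmas on~$\M$.

\begin{lem}\label{trace}
Evaluation at either endpoint of $J$ is a bounded map of $\E_1^s$ onto
$\B^{s+r(1-1/q)}$.
\end{lem}

\begin{proof}
For $1<q<\infty$ this follows from (B) and \eqref{reit}. For $q=\infty$ the
target is $\F^{s+r}$, and for $q=1$ it is $\F^s$, so boundedness is clear in both
cases. If $q=\infty$, constant functions give surjectivity. If $q=1$ and
$w\in\F^s$, the $j$-th term of $\sum_j\exp(-2^{jr}t)\Delta_jw$ has norm at most
$c2^{js}\|\Delta_jw\|_0$ in $\E_1^s$. So the series converges there, and its sum
has the value $w$ at $t=0$. The other endpoint is symmetric.
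\end{proof}

\begin{lem}\label{mixed}
\mbox{}
\begin{itemize}
\item[(i)] $\F^{(s+r)/\vec r}\hr\E_1^s$. Consequently
$\pl_t\in\cL(\F^{(s+r)/\vec r},\F^{s/\vec r})$.
\item[(ii)] If $s<r$, then $\E_1^s\hr\F^{s/r}(J,\F^r)$.
\item[(iii)] $\F^{(s+r)/\vec r}\hr\F^{s/r}(J,\F^r)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) For (i), extend $u\in\F^{(s+r)/\vec r}$ by (D) to a function on
$\M\times\R$ with compact support in~$t$. We must show that $\pl_tu\in\E_0^s$.

Suppose $s\in r\N$ and put $n:=1+s/r$. The differential operator with symbol
$1+|\xi|^{nr}+\mathrm i\omega^n$ maps $u$ into $L_q$. We apply (C) to
\[
\eta^{s-|\alpha|}\,\omega\,\xi^\alpha\big/
\bigl(\eta^{nr}+|\xi|^{nr}+\mathrm i\omega^n\bigr),\qquad|\alpha|\le s,
\]
and obtain the required $L_q$-bound for $\pl_t\pl^\alpha u$.

Suppose $s\notin\N$. Let $S_l^t$ and $\Delta_l^t$ be the dyadic operators in the
variable $t$, and let $\|\cdot\|$ be the norm of $L_q(\M\times\R)$. From
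$\Delta_j\pl_tu=\pl_tS^t_{jr}\Delta_ju+\sum_{l>jr}\Delta_j\Delta_l^t\pl_tu$ we
get
\[
2^{js}\|\Delta_j\pl_tu\|\le c\,2^{j(s+r)}\|\Delta_ju\|
+c\sum_{l>jr}2^{-(l-jr)s/r}d_l,\qquad d_l:=2^{ls/r}\|\Delta_l^t\pl_tu\| .
\]
The first term lies in $\ell_q^0$ by \eqref{LPt}. Since
$\pl_tu\in\F^{s/r}(\R,\F^0)$, Lemma~\ref{LP} on the time axis gives
$(d_l)\in\ell_q^0$. So the second term lies in $\ell_q^0$ by Young's inequality
for sequences. Now \eqref{LPt} proves (i).

(2) Assertion (ii) is trivial for $s=0$. Otherwise $s\notin\N$, and
\eqref{bern} gives
\[
2^{js}\bigl(\|\Delta_ju\|_{\F^0(J,\F^r)}
+2^{-jr}\|\Delta_ju\|_{\F^1(J,\F^r)}\bigr)
\le c\,2^{j(s+r)}\|\Delta_ju\|+c\,2^{js}\|\Delta_j\pl_tu\| ,
\]
now with norms in $L_q(\M\times J)$. For $u\in\E_1^s$ the right side lies in
$\ell_q^0$. Apply (A) with $b=2^r$ and $\theta=s/r$.

(3) Write $s=kr+s_0$ with $k\in\N$ and $0\le s_0<r$. For
$u\in\F^{(s+r)/\vec r}$ and $0\le j\le k$, parts (i) and (ii) give
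$\pl_t^ju\in\F^{(s_0+r)/\vec r}\hr\E_1^{s_0}\hr\F^{s_0/r}(J,\F^r)$. This
is~(iii).
\end{proof}

\section{The Model Case}\label{sec-model}

Let $A^0=a\cdot\pl^r$ be an operator on $\M$ whose coefficient is constant on
each sheet. Its symbol on a given sheet is
$a(\xi):=(-1)^{r/2}a\cdot\xi^{\otimes r}$. We assume that, on all sheets,
$|a|\le N_0$ and the eigenvalues of $a(\xi)$ have real part at least $\ve_0>0$
for $|\xi|=1$.

\begin{pro}\label{model}
Let $J'$ be a compact interval of length at most $\delta^r$. For each
$f\in\E_0^s(J')$ the equation $(\pl_t+\delta^{-r}A^0)u=f$ has a unique solution
$u\in{}_0\E_1^s(J')$, and
\[
\|\pl_tu\|_{\E_0^s}+\delta^{-r}\|u\|_{\E_0^{s+r}}
\le c(\ve_0,N_0)\,\|f\|_{\E_0^s}.
\]
The constant is independent of $\delta$, $J'$ and $I$.
\end{pro}

\begin{proof}
After translating and rescaling $t$, we may assume that $\delta=1$ and
$J'=[0,h]$ with $h\le1$.

(1) The matrices $a(\xi)$, $|\xi|=1$, lie in a compact set of matrices with
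spectrum in $\{\Re z\ge\ve_0\}$. Cauchy's formula for the exponential and
homogeneity therefore give $|e^{-ta(\xi)}|\le ce^{-\ve_0t|\xi|^r/2}$ for $t\ge0$.
Repeated use of
\[
\pl_{\xi_l}e^{-ta}=-\int_0^te^{-(t-t')a}(\pl_{\xi_l}a)\,e^{-t'a}\,dt'
\]
shows that the functions $e^{-a(\cdot)}$ form a bounded subset of the Schwartz
space. So do their inverse Fourier transforms~$\Gamma$. The operator
$U(t):=e^{-ta(D)}$ is convolution with $t^{-m/r}\Gamma(t^{-1/r}\,\cdot)$. Hence
$\|U(t)v\|_k\le ct^{-k/r}\|v\|_0$ for $k\in\N$ and $0<t\le1$. Taking $k=0$ and
$k=2r$ and using \eqref{bern}, we obtain
\begin{equation}\label{decay}
\|U(t)\Delta_jv\|_0\le c\,(1+2^{jr}t)^{-2}\|\Delta_jv\|_0,\qquad0<t\le1 .
\end{equation}

(2) Consider the closed subspace of $\F^0$ of functions whose Fourier transform
is supported in a given ball. On it all the norms $\|\cdot\|_k$ are equivalent,
$A^0$ is bounded, and $e^{-tA^0}=U(t)$. If $f$ takes its values there, the
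equation is an ordinary differential equation in this subspace, with the unique
solution
\[
u(t)=\int_0^tU(t-t')f(t')\,dt' .
\]
Applying $\Delta_j$ to a solution of the homogeneous problem thus proves
uniqueness. Since $S_nf\to f$ in $\E_0^s$, existence follows once the estimate is
proved for these special~$f$. As $\pl_tu=f-A^0u$, we only have to bound $u$ in
$\E_0^{s+r}$.

(3) Suppose $s\notin\N$. By \eqref{decay} and Young's inequality in $t$,
\[
\|\Delta_ju\|_{L_q(\M\times J')}\le c\,2^{-jr}\|\Delta_jf\|_{L_q(\M\times J')}.
\]
The estimate follows from \eqref{LPt}.

(4) Suppose $s\in r\N$, so that $1<q<\infty$. Extend $f$ by zero. On $J'$, the
function $e^{-t}u$ is obtained from $e^{-t}f$ by the Fourier multiplier
$(1+\mathrm i\omega+a(\xi))^{-1}$. We apply (C) to
\[
\eta^{r-|\alpha|}\xi^\alpha\bigl(\eta^r+\mathrm i\omega+a(\xi)\bigr)^{-1},
\qquad|\alpha|\le r .
\]
The bounds are uniform over the sheets by compactness. Hence
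$\|\pl^{\alpha+\beta}u\|_{L_q}\le c\|\pl^\beta f\|_{L_q}$ on $\M\times J'$ for
$|\alpha|\le r$ and $|\beta|\le s$.
\end{proof}

\section{Regularity in Space}\label{sec-space}

\begin{pro}\label{space}
Under the hypotheses of Theorem~\ref{main},
\[
(\pl_t+\cA,\gamma)\in\Lis\bigl(\E_1^s,\ \E_0^s\times\B^{s+r(1-1/q)}(V)\bigr).
\]
The inverse has a bound which depends on $\cA$ only through $\ve$ and $N$.
\end{pro}

\begin{proof}
We first work on an interval $J'=[t_0,t_0+h]\subset J$ with $h\le\delta^r$. We
choose $\delta$ in step~(1) and $h$ in step~(2).

(1) On $\M$ consider
\[
A(t):=\delta^{-r}\,\tilde a_r(t)\cdot\pl^r,\qquad A^0:=a_r^0(t_0)\cdot\pl^r .
\]
On the sheet $(\ka,z)$, the symbol of $A^0$ is the matrix of the principal symbol
of $\cA(t_0)$ at $\ka^{-1}(\delta z)$ in the chart~$\ka$. So
Proposition~\ref{model} applies to $A^0$, with $\ve_0$ and $N_0$ independent of
$\delta$ and~$t_0$.

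Put $\mu:=\min\{\bar s,1\}$. The map $t\mapsto a_r(t)\in BC^0$ is H\"older
continuous with exponent $\mu/r$. Hence $a_r^0(t)-a_r^0(t_0)$ is bounded by
$c\delta^\mu$ for $t\in J'$, and it is constant on each sheet. Together with
Lemma~\ref{loc}(iii) this gives
$\|\tilde a_r(t)-a_r^0(t_0)\|_{bc^{\bar s}}\le c\delta^\mu$ on~$J'$. By
Lemma~\ref{prod} and Proposition~\ref{model},
\[
\|(A-\delta^{-r}A^0)w\|_{\E_0^s}\le c\,\delta^{\mu-r}\|w\|_{\E_0^{s+r}}
\le c_1\delta^\mu\|(\pl_t+\delta^{-r}A^0)w\|_{\E_0^s},
\qquad w\in{}_0\E_1^s(J'),
\]
where $c_1$ is independent of $\delta$ and~$J'$. Fix $\delta$ with
$c_1\delta^\mu\le1/2$. By the Neumann series, $\pl_t+A$ has an inverse
$G\colon\E_0^s(J')\to{}_0\E_1^s(J')$, bounded independently of~$J'$.

(2) Let $\cA':=\sum_{j<r}a_j\cdot\nabla^j$. By \eqref{ident},
\[
B:=\cA\cR-\cR A=a_r\cdot C+\cA'\cR,\qquad
B':=\cR^c\cA-A\cR^c=\tilde a_r\cdot C'+\cR^c\cA' .
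\]
Lemmas \ref{prod} and \ref{loc} show that $B$ and $B'$ map $\E_0^{s+r-1}(J')$ to
$\E_0^s(J')$, with bounds independent of~$J'$. For $P:=\cR G\cR^c$ we have
\begin{equation}\label{param}
(\pl_t+\cA)P=1+BG\cR^c\ \text{ on }\E_0^s(J'),\qquad
P(\pl_t+\cA)=1+\cR GB'\ \text{ on }{}_0\E_1^s(J').
\end{equation}
If $u\in{}_0\E_1^s(J')$, on $M$ or on $\M$, then
$\|u\|_{\E_0^s}\le h\|\pl_tu\|_{\E_0^s}$. So \eqref{ehr} gives
\[
\|u\|_{\E_0^{s+r-1}}\le\bigl(\eta+c(\eta)h\bigr)\|u\|_{\E_1^s}.
\]
Choose first $\eta$ and then $h$ small, independently of $t_0$ and with
$T/h\in\N$, so that both error terms in \eqref{param} have norm at most $1/2$.
Then $\pl_t+\cA$ has a right and a left inverse. Thus it belongs to
$\Lis({}_0\E_1^s(J'),\E_0^s(J'))$.

(3) By Lemma~\ref{trace} and the open mapping theorem, each
$u_0\in\B^{s+r(1-1/q)}(V)$ is the value at $t_0$ of some $v\in\E_1^s(J')$ with
$\|v\|\le c(h)\|u_0\|$. Subtracting $v$, we solve the problem on $J'$ uniquely
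for any such initial value. The value at $t_0+h$ lies in the same space, again
by Lemma~\ref{trace}. We can therefore solve successively on
$[0,h],[h,2h],\dots,[T-h,T]$. The pieces agree at the endpoints, so they form an
element of $\E_1^s(J)$. If $q=\infty$, the continuity of $\pl_tu$ at the
endpoints follows from the equation. All constants depend on $\cA$ only through
$\ve$ and~$N$.
\end{proof}

\section{Regularity in Time}\label{sec-time}

Ellipticity is not assumed in this section.

\begin{pro}\label{time}
Assume \eqref{hyp}.
\begin{itemize}
\item[(i)] $\cA\in\cL(\F^{(s+r)/\vec r},\F^{s/\vec r})$.
\item[(ii)] If $u\in\E_1^s$ and $f:=(\pl_t+\cA)u\in\F^{s/\vec r}$, then
$u\in\F^{(s+r)/\vec r}$ and
\[
\|u\|_{\F^{(s+r)/\vec r}}\le
c(N)\bigl(\|u\|_{\E_1^s}+\|f\|_{\F^{s/\vec r}}\bigr).
\]
\end{itemize}
\end{pro}

\begin{proof}
(1) We know that $\cA\in\cL(\E_0^{s+r},\E_0^s)$. Since
$a_j\in bc^{\bar s/r}(J,BC^0)$, Lemma~\ref{prod} on $J$ also gives
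\begin{equation}\label{At}
\cA\in\cL\bigl(\F^{s/r}(J,\F^r),\F^{s/r}(J,\F^0)\bigr).
\end{equation}
Now (i) follows from Lemma~\ref{mixed}(iii).

(2) For (ii) we must show that $v:=\pl_tu=f-\cA u$ lies in $\F^{s/r}(J,\F^0)$.
We use induction on the integer part of $s/r$. If $s<r$, the claim follows from
Lemma~\ref{mixed}(ii) and~\eqref{At}.

(3) Let $s\ge r$. Then $(s-r,q)$ is admissible and $\bar s>r$. The induction
hypothesis gives $u\in\F^{s/\vec r}$. We apply Lemma~\ref{mixed}(i) to $f$ and,
with the pair $(\bar s-r,\infty)$, to the coefficients. It shows that
\[
f\in\F^1(J,\F^{s-r}),\qquad \pl_tf\in\F^{(s-r)/\vec r},\qquad
\cA\in C^1\bigl(J,\cL(\F^s,\F^{s-r})\bigr),
\]
and that $\dot\cA:=\sum_j(\pl_ta_j)\cdot\nabla^j$ is $(\bar s-r)$-regular. As
$u\in\F^1(J,\F^s)$, we have $v=\pl_tu\in\F^0(J,\F^s)$ and
$v=f-\cA u\in\F^1(J,\F^{s-r})$. Thus $v\in\E_1^{s-r}$, and
\[
(\pl_t+\cA)v=\pl_tf-\dot\cA u\in\F^{(s-r)/\vec r}
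\]
by (i) for $\dot\cA$. The induction hypothesis, applied to $v$, gives
$v\in\F^{s/\vec r}\hr\F^{s/r}(J,\F^0)$. All maps used are bounded in terms
of~$N$, which proves the estimate.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $(\pl_t+\cA,\gamma)$ is bounded by Lemma~\ref{mixed}(i),
Lemma~\ref{trace} and Proposition~\ref{time}(i). It is injective, because
$\F^{(s+r)/\vec r}\hr\E_1^s$ and it is injective on $\E_1^s$. Given
$f\in\F^{s/\vec r}\hr\E_0^s$ and $u_0\in\B^{s+r(1-1/q)}(V)$,
Proposition~\ref{space} provides a solution $u\in\E_1^s$. By
Proposition~\ref{time}(ii), $u$ lies in $\F^{(s+r)/\vec r}$. The estimates in
these two propositions give the bound for the inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gen}]
We use Proposition~\ref{space} with $J=[0,1]$.

(1) Let $w\in\F^{s+r}$ and $\Re\lambda\ge0$. The function $u:=te^{\lambda t}w$
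satisfies $u(0)=0$ and
$(\pl_t+\cA)u=te^{\lambda t}(\lambda+\cA)w+e^{\lambda t}w$. Since
$|e^{\lambda t}|$ is nondecreasing,
$\|e^{\lambda t}\|_{L_q(J)}\le4\|te^{\lambda t}\|_{L_q(J)}$. Hence
$\|w\|_{s+r}\le c(\|(\lambda+\cA)w\|_s+\|w\|_s)$. We also have
$|\lambda|\,\|w\|_s\le\|(\lambda+\cA)w\|_s+c\|w\|_{s+r}$. So there is
$\lambda_0>0$ such that
\begin{equation}\label{res}
|\lambda|\,\|w\|_s+\|w\|_{s+r}\le c\,\|(\lambda+\cA)w\|_s,
\qquad\Re\lambda\ge\lambda_0 .
\end{equation}

(2) For $y\in\F^s$ let $u\in{}_0\E_1^s$ solve $(\pl_t+\cA)u=y$. Then $u(1)$
depends linearly on $y$, and $\|u(1)\|_s\le c\|y\|_s$. Integration by parts gives
\[
(\lambda+\cA)\int_0^1\lambda e^{-\lambda t}u(t)\,dt
=y-e^{-\lambda}\bigl(y+\lambda u(1)\bigr).
\]
For large real $\lambda$ the right side defines an automorphism of $\F^s$, so
$\lambda+\cA$ is onto. By \eqref{res} and the method of continuity,
$\lambda+\cA\in\Lis(\F^{s+r},\F^s)$ whenever $\Re\lambda\ge\lambda_0$. As
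$\F^{s+r}$ is dense in $\F^s$, the resolvent bound \eqref{res} on this half-plane
implies that $-\cA$ generates a strongly continuous analytic semigroup
\cite[Section~2.1]{Lun95}.
\end{proof}

\end{document}
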